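\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}

\begin{document}

\title[Generators of the Cox ring of a Del Pezzo surface]
{Generators of the Cox ring of a Del Pezzo surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Del Pezzo surfaces, Cox rings, quadratic transformations}

\begin{abstract}
Let $X_r$ be the blow-up of $\PP^2$ at $r$ points in general position,
$3\leq r\leq 8$. By a theorem of Batyrev and Popov, the Cox ring of $X_r$
is generated by the equations of the exceptional curves, together with two
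anticanonical sections when $r=8$. We prove this, over any field, by a single
induction on the degree. After a Cremona reduction, the inductive step comes
down to one explicit identity in the Picard group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field and let $X$ be a smooth projective variety over
$\Bbbk$ whose Picard group is freely generated by the classes of divisors
$D_1,\ldots,D_n$. Following Cox \cite{Cox} and Hu and Keel \cite{HK}, one
associates with $X$ the $\Pic(X)$-graded algebra
\[ \Cox(X):=\bigoplus_{(a_1,\ldots,a_n)\in\ZZ^n}
H^0(X,\OO(a_1D_1+\cdots+a_nD_n)). \]
Up to a graded isomorphism it is independent of the $D_i$. We fix them once
and for all, and use the same letter for a divisor and its class. Every prime
divisor $F\subset X$ has an equation $x_F\in\Cox(X)$, unique up to a scalar,
and a homogeneous element vanishes on $F$ if and only if it is divisible
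by $x_F$.

Consider the Del Pezzo surface $X_r$ obtained by blowing up $r$ rational
points of $\PP^2$ in general position, $3\leq r\leq 8$. Batyrev and Popov
\cite[Theorem 3.2]{BP} showed that $\Cox(X_r)$ is generated by the equations
of the exceptional curves and, for $r=8$, by two further sections of class
$-K$. Their central idea is the following. Given a section $s$ of class $D$,
take a suitable exceptional curve $E$ and put $m=(D,E)$. On $E$, match $s$ with
a form of degree $m$ in anticanonical sections, multiplied by a section $t$ of
class $D+mK$ which has no zero on $E$. The difference is divisible by $x_E$,
so induction applies.

To carry this out, they first prove a base point freeness statement by a
double induction. The theorem itself takes a second double induction, on $r$
and on the degree. It starts from the toric surface $X_3$ and distinguishes
four kinds of classes, one of which is treated separately for each
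$r=4,\ldots,8$.

\begin{rem}
Derenthal \cite{De} extended this strategy to generalized Del Pezzo surfaces,
again by way of base point freeness and contractions. Artebani and P\'erez
Garbayo \cite{AP} restrict the degrees of generators on such surfaces by
means of Koszul sequences and of Harbourne's results on base loci and
cohomology. The theorem is also treated in the book
\cite[Theorem 5.2.2.1]{ADHL}. The comparison below is with the arguments of
\cite{BP,De,AP}.
\end{rem}

In this paper we keep the central idea of \cite{BP}, but we choose $E$ so
that $t$ can be written down. We map $X_r$ to $\PP^2$ in such a way that the
plane degree of $D$ is as small as possible, and take for $E$ the curve over a
point of least multiplicity. Then $t$ is a product of powers of the equations
of a line, a conic and the curves over the other points; see formula
(\ref{identity}). As a result, we need no base point freeness statement, no
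vanishing theorem, no induction on $r$ and no toric case. The Riemann--Roch
theorem and the list of exceptional curves are not used either. The only
results we quote are the ampleness criterion \ref{ample} and the description
of the quadratic transformation.

\begin{rem}
Reducing a linear system by quadratic transformations is a classical device,
used systematically by Nagata \cite{Na} and Harbourne \cite{Hb}. Formula
(\ref{identity}) is a variant of the familiar expression of a reduced class
through $l_0$, $l_0-l_1$, $2l_0-l_1-l_2$ and the classes
$3l_0-l_1-\cdots-l_j$. Our contribution is the observation that this
reduction replaces the auxiliary steps listed above.
\end{rem}

\section{Plane models of Del Pezzo surfaces}

Distinct points $p_1,\ldots,p_r\in\PP^2(\Bbbk)$, $r\leq 8$, are in
{\em general position} if no line contains three of them, no conic contains
six of them, and no cubic contains eight of them and is singular at one of
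them. We recall the standard characterization of this property. Both
conditions in it are unaffected by extending $\Bbbk$.

\begin{theo}[{\cite[II, Th\'eor\`eme 1]{Dem}}]\label{ample}
The anticanonical class $-K$ of the blow-up of $\PP^2$ at $r\leq 8$ distinct
points is ample if and only if the points are in general position.
\end{theo}

From now on $X_r$ is such a blow-up with $-K$ ample, and $3\leq r\leq 8$. The
{\em degree} of a class $D$, or of a section of that class, is
$\deg D:=(D,-K)$. It is positive for every nonzero effective divisor. An
{\em exceptional curve} is a curve $F\cong\PP^1$ on $X_r$ with $(F,F)=-1$; it
has degree $1$.

\begin{dfn}
A {\em plane model} of $X_r$ is a morphism $\pi\colon X_r\to\PP^2$ which is
the blow-up of $r$ distinct rational points, together with a numbering
$p_1,\ldots,p_r$ of these points.
\end{dfn}

By \ref{ample}, the points of {\em every} plane model are in general
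position. A plane model gives a basis of $\Pic(X_r)$, consisting of the
pull-back $l_0$ of a line and the classes $l_i$ of the curves
$\pi^{-1}(p_i)$. We have $-K=3l_0-l_1-\cdots-l_r$, and any class can be
written as
\[ D=dl_0-m_1l_1-\cdots-m_rl_r,\qquad d=(D,l_0),\quad m_i=(D,l_i). \]

\begin{prop}\label{reduced}
For every effective class $D$ there is a plane model in which
\[ m_1\geq m_2\geq\cdots\geq m_r\qquad\text{and}\qquad d\geq m_1+m_2+m_3. \]
\end{prop}

\noindent
{\em Proof.} Since $D$ is effective, $d\geq 0$ in every plane model. Choose a
model with $d$ minimal, and number the points so that
$m_1\geq\cdots\geq m_r$. Take $p_1,p_2,p_3$ as the coordinate points. On the
blow-up of these three points, the quadratic transformation
$(x:y:z)\mapsto(yz:xz:xy)$ becomes a morphism to $\PP^2$. This morphism is
again a blow-up of three points, and the curves it contracts are the strict
transforms of the coordinate lines \cite[V, Example 4.2.3]{Ha}. None of
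$p_4,\ldots,p_r$ lies on these lines, so we obtain another plane model of
$X_r$. In it a line pulls back to $2l_0-l_1-l_2-l_3$. By minimality,
$2d-m_1-m_2-m_3\geq d$. \qed

\section{Generators of $\Cox(X_r)$}

Let $A\subset\Cox(X_r)$ be the subalgebra generated by the equations $x_F$ of
all exceptional curves $F$ and, if $r=8$, by $H^0(X_8,\OO(-K))$. It does not
depend on a plane model.

Given a plane model, we put $E:=\pi^{-1}(p_r)$ and denote by
$M\subset\Pic(X_r)$ the monoid generated by the classes of the exceptional
curves disjoint from $E$. Thus every class in $M$ has a section which is a
monomial in the $x_F$ and has no zero on $E$.

\begin{prop}\label{conics}
In any plane model the following statements hold:

{\rm (i)} $M$ contains the classes $l_i$ $(1\leq i<r)$, the classes
$l_0-l_i-l_j$ $(1\leq i<j<r)$, and the class $2l_0-\sum_{i\in J}l_i$ for
every $J\subset\{1,\ldots,r-1\}$ with $|J|\leq 5$;

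{\rm (ii)} there are $u,v\in A$ of class $-K$ whose restrictions to $E$ form
a basis of $H^0(E,\OO(-K)|_E)\cong H^0(\PP^1,\OO(1))$. If $r=8$, they form a
basis of $H^0(X_8,\OO(-K))$.
\end{prop}

\noindent
{\em Proof.} (i) By general position, the line through two of the points and
the conic through five of them are smooth and contain none of the other
points. Their strict transforms are therefore exceptional curves, as are the
curves $\pi^{-1}(p_i)$. This gives all the classes in (i) except those with
$|J|\leq 4$. Such a set $J$ is covered by two pairs
$\{i,j\},\{i',j'\}\subset\{1,\ldots,r-1\}$, which may overlap or coincide. Its
class is the sum of $l_0-l_i-l_j$, of $l_0-l_{i'}-l_{j'}$, and of a
nonnegative integral combination of $l_1,\ldots,l_{r-1}$.

(ii) Let $r\leq 7$. For $i=1,2$, let $L_i$ be the strict transform of the
line through $p_i$ and $p_r$. Since $r-2\leq 5$, part (i) with
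$J=\{1,\ldots,r-1\}\setminus\{i\}$ gives $-K-L_i\in M$. Choose a monomial
$t_i$ of this class with no zero on $E$, and put $u=x_{L_1}t_1$,
$v=x_{L_2}t_2$. On $E$ these sections vanish exactly at $L_1\cap E$ and at
$L_2\cap E$, respectively. These points are distinct, because the two lines
have different directions at $p_r$.

Let $r=8$. The space $H^0(X_8,\OO(-K))$ consists of the cubic forms vanishing
at the eight points, so its dimension is at least $10-8=2$. A nonzero section
vanishing on $E$ would give such a cubic singular at $p_8$. Hence the
restriction to the two-dimensional space $H^0(E,\OO(-K)|_E)$ is injective,
and therefore bijective. \qed

\begin{theo}[Batyrev--Popov]\label{main}
For $3\leq r\leq 8$ we have $\Cox(X_r)=A$. That is, $\Cox(X_r)$ is generated
in degree $1$: by the equations of the exceptional curves if $r\leq 7$, and
by these equations and any two linearly independent anticanonical sections
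if $r=8$.
\end{theo}

\noindent
{\em Proof.} Let $s$ be a nonzero section of class $D$. We show that $s\in A$
by induction on $\deg D\geq 0$. If $\deg D=0$, then $s$ has no zeros and is a
constant.

Let $\deg D>0$. Choose a plane model for $D$ as in \ref{reduced}, and put
$m:=m_r=(D,E)$. It suffices to find $g\in A$ of class $D$ with $g|_E=s|_E$.
Indeed, then $s=g+x_Es'$ with $s'$ of class $D-E$, and $s'\in A$ by
induction.

If $m<0$, then $s|_E=0$ and we take $g=0$. Let $m\geq 0$. Comparing
coefficients, we find
\begin{equation}\label{identity}
\begin{split}
D+mK={}&(d-2m_3-m)(l_0-l_1-l_2)+\sum_{i=1,2}(d-2m_3-m_i)\,l_i\\
&+(m_3-m)\Bigl(2l_0-\sum_{3\leq i<r}l_i\Bigr)
+\sum_{3\leq i<r}(m_3-m_i)\,l_i .
\end{split}
\end{equation}
All the multipliers on the right are nonnegative, because
$d-2m_3\geq d-m_2-m_3\geq m_1\geq\cdots\geq m_r=m$. Since $r-3\leq 5$,
Proposition \ref{conics}(i) shows that $D+mK\in M$. So there is a monomial
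$t\in A$ of class $D+mK$ with no zero on $E$. With $u,v$ as in
\ref{conics}(ii), the elements
\[ tu^m,\quad tu^{m-1}v,\quad\ldots,\quad tv^m \]
of $A$ have class $D$ and restrict to a basis of
$H^0(E,\OO(D)|_E)\cong H^0(\PP^1,\OO(m))$. A suitable linear combination of
them is the required $g$. \qed

\medskip

Taking the classes of the generators, we recover \cite[Corollary 3.3]{BP} for
these surfaces.

\begin{coro}
For $3\leq r\leq 8$, the monoid of effective classes on $X_r$ is generated by
the classes of the exceptional curves, together with $-K$ when $r=8$.
\end{coro}

\begin{rem}
The proof produces a monomial basis of each nonzero space $H^0(X_r,\OO(D))$.
It consists of the elements $tu^iv^{m-i}$, $0\leq i\leq m$, and of $x_E$ times
a monomial basis of $H^0(X_r,\OO(D-E))$. For instance, for $D=-2K$ on $X_8$
we have $m=2$ and $t=1$, and we obtain $u^2,uv,v^2,x_Ex_{E'}$, where $E'$ is
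the exceptional curve of class $-2K-E$.
\end{rem}

\end{document}
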